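# Standard modules and singular vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Varagnolo and Vasserot which factors the standard modules of a simply laced quantum loop algebra into tensor products. The hypothesis on the parameters is slightly weakened. The cyclicity conjecture of Akasaka and Kashiwara for these algebras is proved on the way, without geometry, crystal bases or reduction to rank one.

## 1. Introduction

Let $\mathbf U$ be the quantum loop algebra of a simple Lie algebra $\mathfrak g$ of type $ADE$, at a parameter $\zeta\in\mathbb C^\times$ which is not a root of unity. Nakajima [N1] made $\mathbf U$ act on the equivariant $K$-theory of quiver varieties, and obtained the standard modules $\mathbf W_s$ and their duals $\mathbf W'_s$. Varagnolo and Vasserot [VV, Theorem 7.12] proved that these modules factor as tensor products when the eigenvalues of $s$ are split in the right order. They deduced the simply laced case of the cyclicity conjecture of [AK]. Their proof combines a geometric coproduct, a limit of partial $R$-matrices and a Białynicki-Birula decomposition. A second proof, through tensor product varieties, is in [N2]. The cyclicity conjecture was also proved, in greater generality, by Kashiwara [K] with global bases and by Chari [C] with a braid group action and the Weyl modules of quantum affine $\mathfrak{sl}_2$. For the relation with Weyl modules see [BN].

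Our proof of the factorization (Theorem 6.4) has two steps. First, the $\ell$-weight of a singular vector is dominant. In a tensor product whose first factor is cocyclic, it is also the product of the highest $\ell$-weight of that factor by an $\ell$-weight of the second one. If the second factor is a fundamental module with a suitable parameter, only the highest vector meets both conditions. This gives the cyclicity conjecture. Second, a standard module and the corresponding tensor product are cyclic fibres of two families whose general fibres are simple and isomorphic. This forces them to be isomorphic.

We quote three results: the classification of the simple modules [CP], the triangularity of the coproduct [D], and Nakajima's construction [N1]. From [VV] we take only the definitions and the normalization.

The ingredients have precedents. Controlling singular vectors one factor at a time is the strategy of [AK]. Lemma 4.2(i) is known, see [MY]. Proposition 4.3 is a form of the right-negativity of Frenkel and Mukhin [FM, Lemma 6.5], and Lemma 5.1 is close to Hernandez's [H1, Proposition 3.2]. Lattices generated by a highest vector appear in [VV, Proposition 7.10], and one-parameter deformations are used in [Ne] to construct standard modules. What seems to be new is that such elementary facts suffice. In [H2], for instance, the cyclicity theorem is quoted alongside them as a separate input.

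Sections 2 and 3 fix the notation and state the quoted results. Cyclicity is proved in Sections 4 and 5, which do not use Section 3. The main theorem is in Section 6.

## 2. The algebra $\mathbf U$

**2.1.** Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\mathfrak g$. Let $\alpha_i$ and $\omega_i$ be the simple roots and the fundamental weights. Put $\mathbb N=\{0,1,2,\dots\}$, $Q^+=\sum_i\mathbb N\alpha_i$ and $[d]=(\zeta^d-\zeta^{-d})/(\zeta-\zeta^{-1})$.

The $\mathbb C$-algebra $\mathbf U$ has generators $\mathbf x^\pm_{ir}$, $\mathbf k_i^{\pm1}$, $\mathbf h_{id}$, with $i\in I$, $r\in\mathbb Z$, $d\in\mathbb Z\setminus\{0\}$. The $\mathbf k_i^{\pm1}$ and $\mathbf h_{id}$ generate a commutative subalgebra $\mathbf U^0$. Set

$$\mathbf k_i^\pm(z)=\sum_{r\in\mathbb Z}\mathbf k^\pm_{ir}z^{-r}=\mathbf k_i^{\pm1}\exp\Big(\pm(\zeta-\zeta^{-1})\sum_{d\ge1}\mathbf h_{i,\pm d}z^{\mp d}\Big).$$

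The other relations are

$$\begin{gathered}\mathbf k_j\mathbf x^\pm_{ir}\mathbf k_j^{-1}=\zeta^{\pm a_{ij}}\mathbf x^\pm_{ir},\qquad[\mathbf h_{jd},\mathbf x^\pm_{ir}]=\pm\frac{[da_{ij}]}{d}\,\mathbf x^\pm_{i,r+d},\\ [\mathbf x^+_{ir},\mathbf x^-_{jr'}]=\delta_{ij}\,\frac{\mathbf k^+_{i,r+r'}-\mathbf k^-_{i,r+r'}}{\zeta-\zeta^{-1}},\end{gathered}\tag{2.2}$$

together with

$$\mathbf x^\pm_{i,r+1}\mathbf x^\pm_{jr'}-\zeta^{\pm a_{ij}}\mathbf x^\pm_{jr'}\mathbf x^\pm_{i,r+1}=\zeta^{\pm a_{ij}}\mathbf x^\pm_{ir}\mathbf x^\pm_{j,r'+1}-\mathbf x^\pm_{j,r'+1}\mathbf x^\pm_{ir}$$

and the Drinfeld–Serre relations. They are preserved by the anti-automorphism which fixes $\mathbf U^0$ pointwise and exchanges $\mathbf x^+_{ir}$ with $\mathbf x^-_{ir}$. Let $\mathbf U^-$ be the subalgebra generated by the $\mathbf x^-_{ir}$.

A *module* is a finite dimensional $\mathbf U$-module of type 1. The anti-automorphism makes the linear dual of a module $M$ into a module $M^\vee$, the *transpose* of $M$.

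**2.3.** The algebra $\mathbf U$ also has Kac–Moody generators $\mathbf e_i,\mathbf f_i,\mathbf k_i^{\pm1}$, $i\in I\cup\{0\}$, with $\mathbf e_i=\mathbf x^+_{i0}$ and $\mathbf f_i=\mathbf x^-_{i0}$ for $i\in I$, see [B]. We use the coproduct

$$\Delta^\circ\mathbf e_i=\mathbf e_i\otimes1+\mathbf k_i\otimes\mathbf e_i,\qquad\Delta^\circ\mathbf f_i=\mathbf f_i\otimes\mathbf k_i^{-1}+1\otimes\mathbf f_i,\qquad\Delta^\circ\mathbf k_i=\mathbf k_i\otimes\mathbf k_i,$$

and its opposite $\Delta^\bullet$. The associated tensor products are written $\circ$ and $\bullet$, so that $M\bullet N\simeq N\circ M$.

Grade $\mathbf U$ by the root lattice, with $\mathbf x^\pm_{ir}$ in degree $\pm\alpha_i$ and $\mathbf U^0$ in degree zero. For all $d\neq0$ we have

$$\Delta^\circ\mathbf h_{id}\in\mathbf h_{id}\otimes1+1\otimes\mathbf h_{id}+\sum_{\beta\in Q^+\setminus\{0\}}\mathbf U_{-\beta}\otimes\mathbf U_\beta .\tag{2.4}$$

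This is [D, Proposition 7.1]; see also [H1, Theorem 3.1 and Remark 3.4].

**2.5.** An *$\ell$-weight* is a character of $\mathbf U^0$. Two $\ell$-weights are multiplied by multiplying their values on the $\mathbf k_i$ and adding their values on the $\mathbf h_{id}$. If $E$ is a finite dimensional $\mathbf U^0$-module, $E_m$ is its generalized eigenspace for $m$. We call $m$ an $\ell$-weight of $E$ if $E_m\ne0$.

Following [FR], up to a shift of the parameters, define $Y_{i,a}$ for $a\in\mathbb C^\times$ by

$$Y_{i,a}(\mathbf k_j)=\zeta^{\delta_{ij}},\qquad Y_{i,a}(\mathbf h_{jd})=\delta_{ij}\frac{[d]}d(a/\zeta)^d.$$

Thus $Y_{i,a}$ maps $\mathbf k^\pm_i(z)$ to the expansions of $\zeta(z-\zeta^{-2}a)/(z-a)$ at $\infty$ and at $0$. Since $\zeta$ is not a root of unity, the $Y_{i,a}$ generate a free Abelian group. An $\ell$-weight is *dominant* if it is a monomial in the $Y_{i,a}$ with non-negative exponents. Put

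$$A_{i,b}=Y_{i,b}\,Y_{i,b\zeta^2}\prod_{j:\ a_{ij}=-1}Y_{j,b\zeta}^{-1}.\tag{2.6}$$

Then $A_{i,b}(\mathbf k_j)=\zeta^{a_{ij}}$ and $A_{i,b}(\mathbf h_{jd})=[da_{ij}]\,b^d/d$.

**2.7.** For a module $M$ consider the $\mathbf U^0$-modules

$$S(M)=\bigcap_{i,r}\operatorname{Ker}\mathbf x^+_{ir},\qquad C(M)=M\Big/\sum_{i,r}\mathbf x^-_{ir}M.$$

Both are non-zero if $M\neq0$, and $S(M^\vee)=C(M)^*$. The elements of $S(M)$ are the *singular vectors*. We say that $M$ is *cyclic* if $\dim C(M)=1$, and *cocyclic* if $\dim S(M)=1$. Transposition exchanges these two properties.

By [CP], a simple module contains a singular $\mathbf U^0$-eigenvector, unique up to a scalar. Taking its $\ell$-weight gives a bijection from the isomorphism classes of simple modules to the dominant $\ell$-weights. The *fundamental module* $V(i,a)$ is the one which corresponds to $Y_{i,a}$.

**Lemma 2.8.** *(i) The $\ell$-weights of $S(M)$ and of $C(M)$ are dominant.*

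*(ii) A module $M$ is cyclic if and only if $M=\mathbf U^-v$ for some non-zero weight vector $v$.*

*Proof of 2.8.* An $\ell$-weight of $S(M)$ is the $\ell$-weight of a singular eigenvector $v$. Applying [CP] to a simple quotient of $\mathbf Uv$ shows that it is dominant. The case of $C(M)$ follows by transposition.

If $M$ is cyclic, then $M=\mathbb Cv+\sum\mathbf x^-_{ir}M$ for some weight vector $v$. Long products of the $\mathbf x^-_{ir}$ act by zero, so iterating gives $M=\mathbf U^-v$. The converse is clear. $\square$

Hence a cyclic or cocyclic module has a greatest weight, of multiplicity one. We speak of its *highest vector* and of its *highest $\ell$-weight*. The highest vector generates a cyclic module, and it lies in every non-zero submodule of a cocyclic module. A simple module is cyclic by (2.2), and cocyclic by transposition.

## 3. Nakajima's theorem

**3.1.** We use the notation of [VV, Sections 4 and 6]. Fix $\lambda=\sum_iw_i\omega_i$ with $w_i\in\mathbb N$, and vector spaces $W_i$ of dimension $w_i$. For $\alpha\in Q^+$, let $Q_{\alpha\lambda}$ be the smooth quiver variety and let $L_{\alpha\lambda}\subset Q_{\alpha\lambda}$ be its projective Lagrangian fibre. They are acted on by $\tilde G_\lambda=G_\lambda\times\mathbb C^\times$, where $G_\lambda=\prod_i\mathrm{GL}(W_i)$. Let $\mathbf R_\lambda$ be the complexified representation ring of $\tilde G_\lambda$, and let $q\in\mathbf R_\lambda$ be the standard character of $\mathbb C^\times$. With complex coefficients, put

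$$\mathbf W_\lambda=\bigoplus_\alpha K^{\tilde G_\lambda}(L_{\alpha\lambda}),\qquad\mathbf W'_\lambda=\bigoplus_\alpha K^{\tilde G_\lambda}(Q_{\alpha\lambda}).$$

For $\alpha=0$ both varieties are a point, whose class is denoted by $[0]$.

Let $H\subset Q_{\alpha\lambda}\times Q_{\alpha+\alpha_i,\lambda}$ be the Hecke correspondence, with projections $p,p'$. The tautological bundles pull back to bundles $\mathcal V_j\subset\mathcal V'_j$ on $H$. These are equal for $j\ne i$, and $\mathcal L=q^{-1}\mathcal V'_i/\mathcal V_i$ is a line bundle. Nakajima's operators are

$$\mathbf x^+_{ir}=p_*\big(\mathcal L^r\otimes\mathcal D^+\otimes p'^*(-)\big),\qquad\mathbf x^-_{ir}=p'_*\big(\mathcal L^r\otimes\mathcal D^-\otimes p^*(-)\big),$$

with pull-backs taken with supports in the case of $\mathbf W_\lambda$. Here $\mathcal D^\pm$ is independent of $r$ and is, up to a sign, a Laurent monomial in $q$, $\det W_j$, $\det\mathcal V_j$ and $\det\mathcal V'_j$. The monomials chosen in [VV, (6.2)] differ from those of [N1]. Either choice may be used below.

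**3.2.** We need the following results of [N1].

(a) The operators above extend to $\mathbf R_\lambda$-linear actions of the quantum loop algebra with parameter $q$ on $\mathbf W_\lambda$ and $\mathbf W'_\lambda$. The summand indexed by $\alpha$ has weight $\lambda-\alpha$ (Theorems 9.4.1 and 12.2.1).

(b) Both $\mathbf R_\lambda$-modules are free of finite rank, and their formation commutes with restriction to closed reductive subgroups. The Euler characteristic pairing $(w'|w)=\chi(w'\otimes w)$ between them is perfect (Theorem 7.3.5).

(c) The class $[0]$ generates $\mathbf W_\lambda$ under $\mathbf R_\lambda$ and the divided powers of the $\mathbf x^-_{ir}$. In both modules, $\mathbf k_i^\pm(z)$ acts on $[0]$ by the expansions of $q^{w_i}\bigwedge_{-1/z}\big((q^{-2}-1)W_i\big)$ (Propositions 12.3.2 and 13.3.1).

**3.3.** Let $s=(t,\zeta)$ with $t\in G_\lambda$ semi-simple. Evaluation of characters at $s$ specializes $\mathbf W_\lambda$ and $\mathbf W'_\lambda$ to modules $\mathbf W_s$ and $\mathbf W'_s$. By (b) these are the modules of [VV, 6.7]. The $\mathbf W_s$ are the *standard modules*.

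An *enumeration* of $t$ is a sequence $(i_1,a_1),\dots,(i_n,a_n)$ such that, for each $i$, the $a_l$ with $i_l=i$ are the eigenvalues of $t$ on $W_i$, counted with multiplicities. By (c), the $\ell$-weight of $[0]$ in $\mathbf W_s$ and in $\mathbf W'_s$ is $\prod_lY_{i_l,a_l}$.

**Lemma 3.4.** *The module $\mathbf W_s$ is cyclic and the module $\mathbf W'_s$ is cocyclic.*

*Proof of 3.4.* The first claim is (c). On $H$ we have $\det\mathcal V'_j=\det\mathcal V_j\otimes(q\mathcal L)^{\delta_{ij}}$. Hence $\mathcal D^-=\mathcal D^+\otimes\mathcal L^e\otimes p^*\mathcal E$ for some integer $e$ and some class $\mathcal E$ on $Q_{\alpha\lambda}$. For $w$ of weight $\lambda-\alpha$ and $w'$ of weight $\lambda-\alpha-\alpha_i$, the projection formula gives

$$(w'\,|\,\mathbf x^-_{ir}w)=\chi\big(H,\ \mathcal L^r\otimes\mathcal D^-\otimes p^*w\otimes p'^*w'\big)=(\mathcal E\otimes\mathbf x^+_{i,r+e}w'\,|\,w).$$

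So $S(\mathbf W'_s)$ is orthogonal to the hyperplane $\sum\mathbf x^-_{ir}\mathbf W_s$. By (b) it is a line. $\square$

## 4. The $\ell$-weights of a cyclic module

**4.1.** Fix a module $M$. Let $X_i\subset\operatorname{End}M$ be the span of the operators $\mathbf x^-_{ir}$, $r\in\mathbb Z$. By (2.2), the map $\sigma=-[2]^{-1}\operatorname{ad}\mathbf h_{i1}$ takes $\mathbf x^-_{ir}$ to $\mathbf x^-_{i,r+1}$. So it is an automorphism of $X_i$. Let

$$X_i=\bigoplus_{b\in\mathbb C^\times}X_{i,b}$$

be the decomposition into its generalized eigenspaces.

**Lemma 4.2.** *(i) For every $\ell$-weight $m$ we have $X_{i,b}M_m\subset M_{mA_{i,b}^{-1}}$.*

*(ii) Let $v$ be a singular eigenvector of $\ell$-weight $m$. If $Y_{i,b}$ does not occur in $m$, then $X_{i,b}v=0$.*

*Proof of 4.2.* By (2.2), $\operatorname{ad}\mathbf h_{jd}$ acts on $X_i$ as $-[da_{ij}]\sigma^d/d$. Its only eigenvalue on $X_{i,b}$ is therefore $-A_{i,b}(\mathbf h_{jd})$. Conjugation by $\mathbf k_j$ acts as $A_{i,b}(\mathbf k_j)^{-1}$. Claim (i) follows from the identity $\mathbf h_{jd}(yw)=[\mathbf h_{jd},y]w+y\mathbf h_{jd}w$.

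In (ii), $m$ is dominant, say $m=\prod_lY_{i_l,a_l}$. Put

$$\pi(z)=\prod_{l:\ i_l=i}(z-a_l)=\sum_ec_ez^e.$$

The two series $m(\mathbf k_i^\pm(z))$ expand the same rational function, whose product with $\pi$ is a polynomial. Hence $\pi(z)\big(\mathbf k_i^+(z)-\mathbf k_i^-(z)\big)v=0$. By (2.2),

$$\mathbf x^+_{jr'}\,\big(\pi(\sigma)\mathbf x^-_{ir}\big)v=\frac{\delta_{ij}}{\zeta-\zeta^{-1}}\sum_ec_e\big(\mathbf k^+_{i,r+r'+e}-\mathbf k^-_{i,r+r'+e}\big)v=0.$$

Since $\pi(b)\ne0$, the map $\pi(\sigma)$ is invertible on $X_{i,b}$. Thus $X_{i,b}v$ consists of singular vectors. By (i) their $\ell$-weight is $mA_{i,b}^{-1}$, in which $Y_{i,b}$ has exponent $-1$. They are zero by Lemma 2.8(i). $\square$

**Proposition 4.3.** *Let $M$ be cyclic, with highest $\ell$-weight $m=\prod_lY_{i_l,a_l}$. Let $m'\ne m$ be an $\ell$-weight of $M$. Then $m'/m$ is a Laurent monomial in which some $Y_{j,c}$, with $c\in\bigcup_la_l\zeta^{2+\mathbb N}$, has a negative exponent.*

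*Proof of 4.3.* Let $v$ be the highest vector. The module $M$ is spanned by the vectors $y_N\cdots y_1v$ with $y_\nu\in X_{j_\nu,b_\nu}$. By Lemma 4.2 we can therefore write

$$m'/m=A_{j_1,b_1}^{-1}\cdots A_{j_N,b_N}^{-1},\qquad N\ge1,\qquad b_1\in\{a_1,\dots,a_n\}.$$

Among the $b_\nu$ of the form $b_1\zeta^e$, choose one with $e$ maximal. Then $e\ge0$. Put $j=j_\nu$ and $c=b_\nu\zeta^2$. By (2.6), $Y_{j,c}$ has exponent $-1$ in $A_{j_\nu,b_\nu}^{-1}$. It has a positive exponent in a factor $A_{i,b}^{-1}$ only if $b=b_1\zeta^{e+1}$, and there is no such factor. $\square$

**Corollary 4.4.** *If moreover the $a_l$ are pairwise distinct modulo $\zeta^{\mathbb Z}$, then $M$ is simple.*

*Proof of 4.4.* The number $c$ is none of the $a_l$, so $m'$ is not dominant. By Lemma 2.8(i), $S(M)$ is the highest weight line. Every non-zero submodule contains this line, which generates $M$. $\square$

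## 5. The tensor products

If $E,F$ are $\mathbf U^0$-modules, we let $\mathbf k_i$ and $\mathbf h_{id}$ act on $E\otimes F$ by $\mathbf k_i\otimes\mathbf k_i$ and $\mathbf h_{id}\otimes1+1\otimes\mathbf h_{id}$. Then $E_m\otimes F_{m'}\subset(E\otimes F)_{mm'}$.

**Lemma 5.1.** *For all modules $M,N$ and every $\ell$-weight $m$,*

$$\dim S(M\circ N)_m\le\dim\big(S(M)\otimes N\big)_m,\qquad\dim C(M\bullet N)_m\le\dim\big(C(M)\otimes N\big)_m.$$

*Proof of 5.1.* Let $\operatorname{ht}$ be the linear form on weights which equals $1$ on the simple roots. Grade $M\otimes N$ by placing the product of vectors of weights $\mu$ and $\nu$ in degree $\operatorname{ht}\mu-\operatorname{ht}\nu$. As operators on this graded space,

$$\begin{aligned}\Delta^\circ\mathbf h_{id}&=\mathbf h_{id}\otimes1+1\otimes\mathbf h_{id}+(\text{terms of degree}<0),\\ \Delta^\circ\mathbf x^+_{ir}&=\mathbf x^+_{ir}\otimes1+(\text{terms of degree}<1),\\ \Delta^\circ\mathbf x^-_{ir}&=1\otimes\mathbf x^-_{ir}+(\text{terms of degree}<1),\end{aligned}$$

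and the displayed leading terms have degrees $0,1,1$. The first line is (2.4). The other two hold for $r=0$ by the definition of $\Delta^\circ$. They follow for all $r$ by taking commutators with $\Delta^\circ\mathbf h_{i,\pm1}$.

For a subspace $E\subset M\circ N$, let $\operatorname{gr}E\subset M\otimes N$ be the span of the components of top degree of its elements. By the first line, the increasing filtration by degree is $\mathbf U^0$-stable. So if $E$ is $\mathbf U^0$-stable, then $\operatorname{gr}E$ is a $\mathbf U^0$-submodule of $M\otimes N$ with the same $\ell$-weight multiplicities as $E$.

By the second line, the top component of a singular vector is killed by all $\mathbf x^+_{ir}\otimes1$. Hence

$$\operatorname{gr}S(M\circ N)\subset S(M)\otimes N,$$

which gives the first inequality.

By the third line, if $w$ is homogeneous, then $(1\otimes\mathbf x^-_{ir})w$ is either zero or the top component of $(\Delta^\circ\mathbf x^-_{ir})w$. Hence

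$$\operatorname{gr}\Big(\sum_{i,r}\mathbf x^-_{ir}(M\circ N)\Big)\supset M\otimes\sum_{i,r}\mathbf x^-_{ir}N.$$

Thus $\dim C(M\circ N)_m\le\dim(M\otimes C(N))_m$. Exchanging $M$ and $N$ gives the second inequality. $\square$

**5.2.** Call a sequence $(i_1,a_1),\dots,(i_n,a_n)$ *ordered* if

$$a_{l'}\notin a_l\,\zeta^{-2-\mathbb N}\qquad\text{whenever }l<l'.$$

Every sequence has an ordered rearrangement: list each class modulo $\zeta^{\mathbb Z}$ by non-decreasing powers of $\zeta$.

Write $V_l=V(i_l,a_l)$. By (2.4), the product of the highest vectors has $\ell$-weight $\prod_lY_{i_l,a_l}$ in both $V_1\circ\cdots\circ V_n$ and $V_1\bullet\cdots\bullet V_n$.

**Proposition 5.3.** *If the sequence is ordered, then $V_1\circ\cdots\circ V_n$ is cocyclic and $V_1\bullet\cdots\bullet V_n$ is cyclic.*

*Proof of 5.3.* We use induction on $n$. The case $n\le1$ is clear. Put $M=V_1\circ\cdots\circ V_{n-1}$. By induction, $S(M)$ is a line of $\ell$-weight $m=\prod_{l<n}Y_{i_l,a_l}$. By Lemma 5.1, every $\ell$-weight of $S(M\circ V_n)$ is of the form $mm'$, where $m'$ is an $\ell$-weight of $V_n$, and its multiplicity is at most $\dim(V_n)_{m'}$.

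Suppose that $m'\ne Y_{i_n,a_n}$. By Proposition 4.3, some $Y_{j,c}$ with $c\in a_n\zeta^{2+\mathbb N}$ has a negative exponent in $m'$. Since the sequence is ordered, $c$ is none of $a_1,\dots,a_{n-1}$. Then $mm'$ is not dominant, contrary to Lemma 2.8(i).

So $m'=Y_{i_n,a_n}$, which has multiplicity one in $V_n$. Thus $\dim S(M\circ V_n)=1$. The same argument, with $C$ and $\bullet$ in place of $S$ and $\circ$, proves the second claim. $\square$

## 6. The standard modules

**6.1.** Fix a sequence $(i_1,a_1),\dots,(i_n,a_n)$. Put $\lambda=\sum_l\omega_{i_l}$ and $R=\mathbb C[u,u^{-1}]$. For an $R$-module $\mathcal M$ and $b\in\mathbb C^\times$, let $\mathcal M_b=\mathcal M/(u-b)\mathcal M$ be the fibre at $b$.

A *family* is a $\mathbf U\otimes R$-module $\mathcal M$, free of finite rank over $R$, with the following two properties.

- It is a direct sum of weight spaces with weights in $\lambda-Q^+$.
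- The weight space for $\lambda$ has rank one, and its fibre at each $b$ has $\ell$-weight $\prod_lY_{i_l,\,a_lb^l}$.

The transpose $\operatorname{Hom}_R(\mathcal M,R)$ of a family is again a family.

**Lemma 6.2.** *Let $\mathcal M,\mathcal N$ be families. If $\mathcal M_1$ and $\mathcal N_1$ are both cyclic, or both cocyclic, then they are isomorphic.*

*Proof of 6.2.* After transposing, we may assume that both are cyclic. Let $v\in\mathcal M$ and $w\in\mathcal N$ generate the weight spaces for $\lambda$ over $R$. Put $\mathcal M'=(\mathbf U\otimes R)v$ and $\mathcal N'=(\mathbf U\otimes R)w$.

The finitely generated $R$-module $\mathcal M/\mathcal M'$ has zero fibre at $1$. So its support is a finite set which does not contain $1$. Hence $\mathcal M'_1\simeq\mathcal M_1$, and $\mathcal M_b$ is cyclic for all but finitely many $b$. The same holds for $\mathcal N$.

For $b$ outside a countable set, the numbers $a_lb^l$ are pairwise distinct modulo $\zeta^{\mathbb Z}$. By Corollary 4.4, there are therefore infinitely many $b$ for which $\mathcal M_b$ and $\mathcal N_b$ are simple with the same highest $\ell$-weight. For such $b$ there is an isomorphism $\mathcal M_b\to\mathcal N_b$ taking the image of $v$ to the image of $w$.

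An element of a free $R$-module which vanishes in infinitely many fibres is zero. So $v$ and $w$ have the same annihilator in $\mathbf U\otimes R$. Thus $\mathcal M'\simeq\mathcal N'$, and $\mathcal M_1\simeq\mathcal N_1$. $\square$

**Proposition 6.3.** *Let $s=(t,\zeta)$, and let $(i_1,a_1),\dots,(i_n,a_n)$ be any ordered enumeration of $t$. Then*

$$\mathbf W_s\simeq V_1\bullet\cdots\bullet V_n,\qquad\mathbf W'_s\simeq V_1\circ\cdots\circ V_n.$$

*Proof of 6.3.* In an eigenbasis for $t$, put $t(u)=\operatorname{diag}(a_1u,a_2u^2,\dots,a_nu^n)$. Evaluation of characters at $(t(u),\zeta)$ is a homomorphism $\mathbf R_\lambda\to R$. By 3.2, the modules $\mathbf W_\lambda\otimes_{\mathbf R_\lambda}R$ and $\mathbf W'_\lambda\otimes_{\mathbf R_\lambda}R$ are families. Their fibres at $1$ are $\mathbf W_s$ and $\mathbf W'_s$.

Next, let $\mathbf x^\pm_{ir}$, $\mathbf h_{id}$, $\mathbf k_i$ act on $V_l\otimes R$ by $u^{lr}\mathbf x^\pm_{ir}$, $u^{ld}\mathbf h_{id}$, $\mathbf k_i$. This respects the relations, and the fibre at $b$ is $V(i_l,a_lb^l)$. The $\bullet$-product and the $\circ$-product over $R$ of these $n$ modules are families. Their fibres at $1$ are $V_1\bullet\cdots\bullet V_n$ and $V_1\circ\cdots\circ V_n$.

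By Lemma 3.4 and Proposition 5.3, both sides of the first formula are cyclic and both sides of the second are cocyclic. Lemma 6.2 applies. $\square$

The main theorem follows.

**Theorem 6.4.** *Let $\lambda=\lambda^1+\lambda^2$ be a sum of dominant weights, and let $t^1\in G_{\lambda^1}$, $t^2\in G_{\lambda^2}$ be semi-simple. Put $s^1=(t^1,\zeta)$, $s^2=(t^2,\zeta)$ and $s=(t^1\oplus t^2,\zeta)$. Suppose that*

$$(\zeta^{-2-\mathbb N}\operatorname{spec}t^1)\cap\operatorname{spec}t^2=\emptyset.$$

*Then there are unique morphisms of $\mathbf U$-modules*

$$\mathbf W_s\to\mathbf W_{s^1}\bullet\mathbf W_{s^2},\qquad\mathbf W'_s\to\mathbf W'_{s^1}\circ\mathbf W'_{s^2}$$

*which take $[0]$ to $[0]\otimes[0]$, and both are isomorphisms.*

*Proof of 6.4.* Write an ordered enumeration of $t^1$ followed by an ordered enumeration of $t^2$. By the hypothesis, the result is an ordered enumeration of $t^1\oplus t^2$. Proposition 6.3, applied to $s$, $s^1$ and $s^2$, gives the two isomorphisms by associativity of the tensor product. The weight spaces for $\lambda$ are lines, so we can rescale them to take $[0]$ to $[0]\otimes[0]$.

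For uniqueness, consider a morphism which kills $[0]$. In the first case it is zero because $[0]$ generates $\mathbf W_s$. In the second case its image is a submodule of a cocyclic module and does not contain the highest vector, so it is zero too. $\square$

**Remark 6.5.** The maps $\theta^{-1}\Delta_W$ and $\theta^{-1}\Delta_{W'}$ of [VV, 7.11] are morphisms of modules taking $[0]$ to $[0]\otimes[0]$. They are therefore the maps of Theorem 6.4. The hypothesis in [VV, Theorem 7.12] is $(\zeta^{-1-\mathbb N}\operatorname{spec}t^1)\cap\operatorname{spec}t^2=\emptyset$, which implies ours. So Theorem 6.4 contains that theorem. The geometric formula for the coproduct, [VV, Theorem 7.4], is neither used nor reproved here.

Reversing the order of the factors in Propositions 6.3 and 5.3 gives the two corollaries [VV, 7.16 and 7.17].

**Corollary 6.6.** *Up to isomorphism, the standard modules are the products $V(i_1,a_1)\circ\cdots\circ V(i_n,a_n)$ in which the parameters belonging to any one class modulo $\zeta^{\mathbb Z}$ occur with non-increasing powers of $\zeta$.* $\square$

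**Corollary 6.7.** *Let $\tau_1,\dots,\tau_n$ be integers. The tensor product of the highest vectors generates $V(i_1,\zeta^{\tau_1})\circ\cdots\circ V(i_n,\zeta^{\tau_n})$ if $\tau_1\ge\cdots\ge\tau_n$. It lies in every non-zero submodule if $\tau_1\le\cdots\le\tau_n$.* $\square$
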